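\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\bX}{\bs{\mathfrak{X}}}
\newcommand{\bY}{\bs{\mathfrak{Y}}}
\newcommand{\bZ}{\bs{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\re}{Re}

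\title{Dimensional reduction via Kuranishi charts of equal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinjo's dimensional reduction theorem identifies the cohomology of the Donaldson--Thomas perverse sheaf on the $-1$-shifted cotangent stack of a quasi-smooth derived Artin stack with the Borel--Moore homology of the base. We give a short proof of the sheaf theoretic statement, with a canonical isomorphism and no additional hypothesis.

It rests on two observations. Two smooth Kuranishi charts of the same rank locally have a common smooth pullback. And on a chart, the canonical orientation differs from the evident one by a function with rational values, which is therefore locally constant and need not be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

An oriented $-1$-shifted symplectic derived Artin stack $\bX$ carries a perverse sheaf $\varphi_{\bX}$, glued from sheaves of vanishing cycles in \cite{BBDJS, BBBBJ}. Its cohomology is the subject of cohomological Donaldson--Thomas theory. One of the main tools for computing it is dimensional reduction, which appeared for motives in the work of Behrend--Bryan--Szendr\H{o}i \cite{BBS} and for vanishing cycles of fiberwise linear functions in the work of Davison \cite[Theorem A.1]{Dav}. The passage from such functions to the sheaf $\varphi_{\bX}$ has so far required either long computations with signs or a substantial general theory. The purpose of this paper is to do it with neither.

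\subsection{Dimensional reduction}

We prove the following theorem of Kinjo \cite{Kin1}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $\bY$ be a quasi-smooth derived Artin stack, let $\bX = \mathbf{T}^*[-1]\bY$ carry its canonical symplectic structure and orientation, and let $\pi \colon \X \to \Y$ be the projection between the classical truncations. There is a natural isomorphism
\[
\pi_! \varphi_{\bX} \cong \Q_{\Y}[\vdim \bY].
\]
\end{thm*}

The proof in \cite{Kin1} has two stages. For schemes, each Kuranishi chart is reduced to a minimal one by splitting off hyperbolic planes in analytic coordinates, while a system of fourth roots of unity is followed through the reduction. For stacks, the canonical orientations on the source and target of a smooth morphism are compared exactly, which calls for the sign rules relating determinants to duals, shifts and rotations of triangles.

Later, Kinjo \cite{Kin2} reproved Davison's theorem using the Fourier--Sato transform, and Schefers \cite{Sche} described $\varphi_{\bX}$ as a microlocalization when $\bY$ is a derived scheme embedded in a smooth scheme. Khan--Kinjo--Park--Safronov \cite[Theorem 4.1]{KKPS2} gave a second proof for stacks. They use deformation to the normal cone to reach the zero section of a perfect complex, within the theory of perverse pullbacks developed in \cite{KKPS1}. Their theorem also covers families, higher stacks and stacks that are not quasi-smooth, which we do not consider.

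\subsection{Charts of equal rank}

We glue Davison's isomorphisms, as in \cite{Kin1}, but we compare charts differently.

First, we allow any chart $\bZ(s) \to \bY$ that is smooth, and we never make a chart smaller. Adding equations $t=0$ in new variables gives any two charts the same rank. They then locally have a common smooth pullback (Lemma \ref{lem:refine}), and Davison's map visibly commutes with smooth pullback. This treats schemes and stacks at once, with no minimal charts and no analytic normal forms.

Second, we do not compute the canonical orientation on a chart. Linear algebra at a point, with all signs ignored, shows that it is a rational multiple of the evident one (Lemma \ref{lem:root}). The multiple is thus locally constant, and we take its square root. The behavior of the canonical orientation under smooth morphisms, a principal step in \cite{Kin1}, becomes a consequence (Corollary \ref{cor:smooth}).

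Beyond the construction of $\varphi_{\bX}$, the only sheaf theory we need is base change and the contraction lemma for conic sheaves. In particular Davison's theorem is proved along the way.

Several ingredients come from earlier work. The contraction lemma is applied to these sheaves in \cite[\S 5.2]{Kin1}, and our proof of Davison's theorem can be seen as the part of the microlocal arguments of \cite{Kin2, Sche} that concerns the zero section. Lemma \ref{lem:exact} is known; it is the point of view on d-critical structures taken in \cite{KKPS1}. Lemma \ref{lem:crit} is proved in another way in \cite{Kin1}. Testing maps of canonical bundles at points is a method of \cite{Joy, BBBBJ}. Lemma \ref{lem:refine} is modeled on the classical uniqueness of the embedding of a germ in a manifold of given dimension; compare \cite[Theorem 4.2]{BBJ} and \cite[Lemma 6.20]{Sche}.

\subsection{Plan of the paper}

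Section \ref{sec:prelim} recalls the objects in the statement and proves the local theorem. Section \ref{sec:charts} contains three lemmas on charts. The theorem is proved in Section \ref{sec:stacks}, and two consequences are drawn in Section \ref{sec:app}.

\medskip
\textbf{Notation and convention}.
\begin{itemize}
\item As in \cite{Kin1}, derived stacks are $1$-Artin and locally of finite presentation over $\mathbb{C}$, with quasi-compact quasi-separated diagonal. Bold letters denote derived objects and plain letters their truncations. Points are $\mathbb{C}$-points.
\item Constructible complexes are taken in the lisse-analytic topology \cite{Sun, LO}, and functors are derived. For a smooth representable morphism $q$, we write $\dim q$ and $\Omega_q$ for its relative dimension and relative cotangent bundle.
\item We write $d$ for the de Rham differential and $\delta$ for the internal differential of a cdga.
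\item Determinant line bundles are always restricted to reduced stacks. A triangle $F_1 \to F_2 \to F_2/F_1$ then gives $\det F_1 \otimes \det (F_2/F_1) \cong \det F_2$ \cite{KM}. These isomorphisms are \emph{associative}: for $F_1 \to F_2 \to F_3$, the two resulting maps
\[
\det F_1 \otimes \det(F_2/F_1) \otimes \det (F_3/F_2) \to \det F_3
\]
are equal. At a point they are given, up to sign, by the long exact sequence.
\end{itemize}

\section{Shifted cotangent stacks and vanishing cycles}\label{sec:prelim}

\subsection{Shifted cotangent stacks}\label{ssec:cot}

Fix a derived Artin stack $\bY$ which is quasi-smooth, meaning that $\LL_{\bY}$ has amplitude $[-1,1]$. Let $\bs\pi \colon \bX = \mathbf{T}^*[-1]\bY \to \bY$ be the total space of $\LL_{\bY}[-1]$. The tautological section of $\bs\pi^*\LL_{\bY}[-1]$ maps to a $-1$-shifted $1$-form $\lambda$ on $\bX$, and $\omega = d\lambda$ is symplectic \cite{Cal}. The cotangent triangle
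\begin{equation}\label{eq:tri}
\bs\pi^*\LL_{\bY} \to \LL_{\bX} \to \bs\pi^*\TT_{\bY}[1]
\end{equation}
defines the \emph{canonical orientation}
\[
o \colon L^{\otimes 2} \cong \det \LL_{\bX}, \qquad L = \pi^* \det \LL_{\bY}.
\]
Along the zero section, \eqref{eq:tri} splits and $\omega$ is, up to sign, the evaluation pairing of the two summands. Indeed, $\lambda$ vanishes there, and its derivative along the fibers is the identity of $\LL_{\bY}[-1]$.

\subsection{D-critical stacks}

Let $R$ be a closed subscheme of a smooth scheme $W$, with ideal $J$. The sheaf
\[
\mathcal{S}_R = \ker(d \colon \cO_W/J^2 \to \Omega_W|_R)
\]
does not depend on $W$, is functorial under pullback of functions, and extends to stacks by smooth descent \cite{Joy}. The form $\omega$ determines a section $\sigma$ of $\mathcal{S}_{\X}$, its \emph{d-critical structure}, as follows \cite[Theorems 2.10 and 3.18(a)]{BBBBJ}. The stack $\bX$ has a smooth cover by \emph{Darboux charts} $\mathbf{Spec}\, A$. Here $A^0$ is smooth with \'etale coordinates $x_i$, and $A$ is free over $A^0$ on elements $y_i$ of degree $-1$ and further elements of degree $-2$. One has
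\[
\delta y_i = \partial h/\partial x_i, \qquad \omega|_A \sim d\phi, \qquad \phi = \textstyle\sum_i y_i \, dx_i,
\]
for a function $h \in A^0$ vanishing on $\Crit(h)^{\red}$. On this chart $\sigma = h + J^2$.

Observe that $\mathcal{S}_R$ contains $\mathcal{H}^{-1}(\LL_R) = \ker (J/J^2 \to \Omega_W|_R)$, compatibly with pullback. Restricting $\lambda$ to the schemes smooth over $\X$ therefore gives a section $\bar\lambda$ of $\mathcal{S}_{\X}$.

\begin{lem}\label{lem:exact}
We have $\sigma = \bar\lambda$.
\end{lem}

\begin{proof}
Work on a Darboux chart. Consider pairs $(\Phi, \eta) \in A^0 \times (\Omega_A)^{-1}$ such that $d\Phi + \delta \eta = 0$, $\omega|_A \sim d\eta$, and $\Phi$ vanishes on $\Crit(h)^{\red}$. By \cite[Proposition 5.7(c)]{BBJ}, two such pairs differ by $(\delta \Psi, d\Psi + \delta\psi)$ for some $\Psi \in A^{-1}$ and $\psi \in (\Omega_A)^{-2}$. Applying this to $(0,\lambda)$ and $(-h,\phi)$ gives
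\[
h = \delta \Psi, \qquad \lambda = \phi + d\Psi + \delta \psi.
\]
Restriction to the truncation is the map $(\Omega_A)^{-1} \to J/J^2$ given by $a\,db \mapsto a\,\delta b$ and $b\,da \mapsto 0$, for $a \in A^0$ and $b \in A^{-1}$. It kills $\phi$ and the boundary $\delta\psi$, and it sends $d\Psi$ to $h$.
\end{proof}

A \emph{critical chart} $(W,f,w)$ consists of a smooth scheme $W$, a regular function $f$ on it, and a smooth morphism $w \colon R = \Crit(f) \to \X$ along which $\sigma$ pulls back to $f + J^2$. Each critical chart comes with an isomorphism of algebraic line bundles on $R^{\red}$
\[
\iota \colon w^*\det \LL_{\bX} \otimes (\det \Omega_w)^{\otimes 2} \cong K_W^{\otimes 2}.
\]
We recall its value at a point $x \in R$. Put $H^i = \mH^i(\LL_{\bX}|_{w(x)})$ and $D = \det H^0 \otimes (\det H^1)^{-1}$. Up to a sign and a power of $2$, the map $\iota_x$ is composed of the following three.
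\begin{enumerate}
\item[(K1)] The duality between $H^i$ and $H^{-1-i}$ defined by $\omega$ gives $\det \LL_{\bX}|_{w(x)} \cong D^{\otimes 2}$.
\item[(K2)] The exact sequence $0 \to H^0 \to \Omega_R|_x \to \Omega_w|_x \to H^1 \to 0$ gives $(D \otimes \det \Omega_w|_x)^{\otimes 2} \cong (\det \Omega_R|_x)^{\otimes 2}$.
\item[(K3)] The Hessian of $f$ is nondegenerate on $T_xW/T_xR$. Multiplying by its discriminant gives $(\det \Omega_R|_x)^{\otimes 2} \cong K_W^{\otimes 2}|_x$.
\end{enumerate}
Here $D^{\otimes 2}$ is the fiber of the canonical bundle of $(\X,\sigma)$, and (K2) and (K3) are its comparison with a chart \cite[Theorems 2.28 and 2.56]{Joy}. The map (K1) is the identification of this bundle with $\det\LL_{\bX}$ in \cite[Theorem 3.18(b)]{BBBBJ}, read off from a Darboux chart minimal at $w(x)$, where the differentials of the cotangent complex vanish. The sign and the power of $2$ depend on conventions. Any convention may be used below.

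\subsection{Vanishing cycle complexes}

For a regular function $f$ on a smooth scheme $W$, set
\[
F_f = R\Gamma_{\{\re f \le 0\}} \Q_W[\dim W], \qquad \varphi_f = F_f|_{f^{-1}(0)}.
\]
The complex $\varphi_f$ is perverse and supported on the critical locus. A smooth map $q$ gives a base change isomorphism $q^*\varphi_f[\dim q] \cong \varphi_{f \circ q}$. The cross product and the inclusion
\[
\{\re f \le 0\} \times \{\re g \le 0\} \subset \{\re (f \boxplus g) \le 0\}
\]
give the Thom--Sebastiani isomorphism $\varphi_f \boxtimes \varphi_g \cong \varphi_{f \boxplus g}$ on $f^{-1}(0) \times g^{-1}(0)$ \cite[Corollary 1.3.4]{Schu}. By construction, both commute with the map $F_f \to \Q_W[\dim W]$ that forgets supports.

Let $t,\tau$ be the coordinates of $\A^2$, and choose linear coordinates with $t\tau = z_1^2 + z_2^2$. Define a constant $\kappa$ by $dz_1 \wedge dz_2 = \kappa\, d\tau \wedge dt$. The oriented real $(z_1,z_2)$-plane determines a generator $\theta \in (\varphi_{t\tau})_0$ of the integral vanishing cohomology. Replacing $z_2$ by $-z_2$ changes the signs of $\kappa$ and $\theta$.

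\begin{dfn}
A \emph{root} on a critical chart $(W,f,w)$ is an isomorphism $a \colon w^*L \otimes \det\Omega_w \cong K_W$ on $R^{\red}$ such that $a^{\otimes 2} = \iota \circ (o \otimes \mathrm{id})$.
\end{dfn}

The following properties are the rules by which $\varphi_{\bX}$ is glued.

\begin{thm}[{\cite[Theorem 6.9]{BBDJS}, \cite[Proposition 4.5, Theorem 4.8]{BBBBJ}}]\label{thm:phi}
The perverse sheaf $\varphi_{\bX}$ on $\X$ is Verdier self-dual. A root $a$ on a critical chart $(W,f,w)$ determines an isomorphism
\[
\alpha_a \colon w^*\varphi_{\bX} \cong \varphi_f[-\dim w],
\]
with $\alpha_{-a} = -\alpha_a$, and the following hold.
\begin{enumerate}
\item[(i)] Let $q \colon W' \to W$ be smooth, $f' = f \circ q$, and $w' \cong w \circ q$. Using
\[
K_{W'} = q^*K_W \otimes \det \Omega_q, \qquad \det\Omega_{w'} = q^*\det\Omega_w \otimes \det \Omega_q,
\]
put $q^\star a = q^*a \otimes \mathrm{id}$. This is a root on $(W',f',w')$, and smooth base change identifies $\alpha_{q^\star a}$ with $q^*\alpha_a$.
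\item[(ii)] The map $a^+ = a \wedge \kappa\, d\tau \wedge dt$ is a root on $(W \times \A^2, f + t\tau, w)$, and the Thom--Sebastiani isomorphism identifies $\alpha_{a^+}$ with $\alpha_a \boxtimes \theta$.
\end{enumerate}
\end{thm}

\subsection{Local dimensional reduction}\label{ssec:local}

Let $U$ be smooth of dimension $n$, and let $s$ be a section of a vector bundle $E$ of rank $r$ on $U$, with zero locus $Z$. Write
\[
p \colon W = \Tot(E^\vee) \to U, \qquad f(z,\xi) = \langle \xi, s(z)\rangle, \qquad R = \Crit(f).
\]
Differentiating along the fibers and along the base shows that, as a scheme,
\begin{equation}\label{eq:crit}
R = \{(z,\xi) \mid s(z) = 0, \ \xi \circ ds_z = 0\} \subset p^{-1}(Z) \subset f^{-1}(0).
\end{equation}
Hence $\varphi_f = F_f|_{p^{-1}(Z)}$. Forgetting supports and integrating along the fibers defines a map of complexes on $Z$
\[
\beta_s \colon p_!\varphi_f \to p_!\Q_{p^{-1}(Z)}[n+r] \cong \Q_Z[n-r].
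\]

\begin{prop}[{\cite[Theorem A.1]{Dav}}]\label{prop:local}
The map $\beta_s$ is an isomorphism, and this remains true with integer coefficients.
\end{prop}

\begin{proof}
Let $i \colon U \to W$ be the zero section. The contraction lemma \cite[Proposition 3.7.5]{KS} says that $i^!F \to p_!F$ is invertible for every complex $F$ which is conic for the scaling action of $\mathbb{R}_{>0}$. The closed set $\{\re f \le 0\}$ is stable under scaling, so $F_f$ is conic. This set also contains $i(U)$, so $F_f \to \Q_W[n+r]$ becomes invertible after applying $i^!$. It therefore becomes invertible after applying $p_!$. Restrict to $Z$ by proper base change. The argument does not depend on the coefficients.
\end{proof}

For $U = \A^1$ and $s = t$ we have $f = t\tau$, and the proposition gives $\beta_t(\theta) = \pm 1$. From now on we fix $z_1,z_2$ so that
\begin{equation}\label{eq:norm}
\beta_t(\theta) = 1.
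\end{equation}

\section{Dimensional reduction for charts}\label{sec:charts}

In this section we compare Kuranishi charts, and attach to each of them a critical chart with a preferred root.

\begin{dfn}
A \emph{chart of rank $r$} on $\bY$ is a tuple $c = (U,E,s,\bs u)$. Here $U$ is a smooth affine scheme, $s$ is a section of a vector bundle $E$ of rank $r$ on $U$, and $\bs u \colon \bZ = \bZ(s) \to \bY$ is a smooth morphism from the derived zero locus. We take $\dim U$ and $\dim u$ to be constant.

A \emph{morphism} $c' \to c$ consists of a smooth map $q \colon U' \to U$, an isomorphism $(E',s') \cong q^*(E,s)$, and a homotopy between $\bs u'$ and the composite $\bZ' \to \bZ \to \bY$.

The \emph{stabilization} of $c$ is the chart $c^+ = (\A^1 \times U, \cO \oplus E, (t,s), \bs u)$ of rank $r+1$, where we identify $\bZ(t,s)$ with $\bZ(s)$.
\end{dfn}

Charts cover $\bY$, because a quasi-smooth derived scheme is Zariski locally a derived zero locus \cite[Theorem 4.1]{BBJ}. On $Z$ there are two triangles, functorial in the chart:
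\begin{equation}\label{eq:two}
u^*\LL_{\bY} \to \LL_{\bZ} \to \Omega_u, \qquad E^\vee \xrightarrow{ds^\vee} \Omega_U \to \LL_{\bZ}.
\end{equation}
Since $\Omega_u$ is a vector bundle, for any classical affine scheme $S$ over $Z$ they give
\begin{equation}\label{eq:ob}
\mH^{-1}(\LL_{\bY}|_S) = \ker(ds^\vee \colon E^\vee|_S \to \Omega_U|_S).
\end{equation}

\begin{lem}\label{lem:refine}
Let $c_1,c_2$ be charts of the same rank $r$, and let $z$ be a point of $Z_1 \times_{\Y} Z_2$. There is a chart $c$ with morphisms to $c_1$ and $c_2$ such that $Z \to Z_1 \times_{\Y} Z_2$ is an \'etale neighborhood of $z$.
\end{lem}

\begin{proof}
Take an affine \'etale neighborhood $\bs P$ of $z$ in $\bZ_1 \times_{\bY} \bZ_2$. It is smooth over both $\bZ_i$. Extend its maps to $U_1$ and $U_2$ to a closed immersion
\[
\bs P \to M = U_1 \times U_2 \times \A^m.
\]
All tangent spaces below are taken at the marked point of $P$ or at its images.

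By \eqref{eq:ob}, the cokernels of $ds_1$ and $ds_2$ have the same dimension. As the ranks agree, the two spaces $N_i = TU_i/TZ_i$ have the same dimension $k$. Both are quotients of $TM/TP$, so a general $k$-dimensional subspace $T'/TP \subset TM/TP$ maps isomorphically onto both. Moreover $TP \to TZ_i$ is onto. It follows that $T' \to TU_i$ is onto, and that the preimage of $TZ_i$ in $T'$ is $TP$.

Choose functions in the ideal of $P$ whose differentials form a basis of the annihilator of $T'$. Near the marked point, their derived zero locus is a smooth affine scheme $U$ with $TU = T'$. Nullhomotopies of these functions on $\bs P$ factor $\bs P \to M$ through $U$. After shrinking, the projections $q_i \colon U \to U_i$ are smooth, and
\[
\bs P \to U \times_{U_i} \bZ_i = \bZ(q_i^*s_i)
\]
is a closed immersion between smooth $\bZ_i$-schemes. It is bijective on tangent spaces, hence \'etale at the marked point, hence an equivalence after shrinking $U$ again.

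We obtain an equivalence $\bZ(q_1^*s_1) \simeq \bs P \simeq \bZ(q_2^*s_2)$ over $U$. Koszul algebras are cofibrant over $\cO(U)$, so it is represented by a map of dg $\cO(U)$-algebras between them. Such a map is a bundle map $e \colon q_1^*E_1 \to q_2^*E_2$ with $e(q_1^*s_1) = q_2^*s_2$. The cotangent complexes relative to $U$ are the restrictions of $q_i^*E_i^\vee[1]$, so $e$ is invertible along $P$. Shrink $U$ so that it is invertible everywhere, and take $c = (U, q_1^*E_1, q_1^*s_1, \bs u_1 \circ q_1)$. Its morphism to $c_2$ is given by $q_2$, $e$, and the homotopy between the two maps $\bs P \to \bY$.
\end{proof}

For a chart $c$, let $W$, $f$ and $R$ be as in \S\ref{ssec:local}. The left side of \eqref{eq:ob} is the set of lifts of $S \to \Y$ to $\X$. Comparing with \eqref{eq:crit}, we find
\[
R = Z \times_{\Y} \X.
\]
Let $w \colon R \to \X$ be the projection. It is smooth, and $\Omega_w$ is the pullback of $\Omega_u$.

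\begin{lem}\label{lem:crit}
The triple $(W,f,w)$ is a critical chart.
\end{lem}

\begin{proof}
By Lemma \ref{lem:exact}, the pullback of $\sigma$ to $R$ is the image of the tautological section $\xi$ under $\LL_{\bY}|_R \to \LL_R$. This map factors through $\LL_{\bZ}|_R$. In degree $-1$, the map $\LL_{\bZ}|_R \to \tau^{\ge -1}\LL_R$ is $\langle -,s\rangle \colon E^\vee|_R \to J/J^2$, which sends $\xi$ to $f + J^2$.
\end{proof}

A morphism $c' \to c$ induces a smooth map $W' \to W$, still written $q$, as in Theorem \ref{thm:phi}(i). The critical chart of $c^+$ is the one in Theorem \ref{thm:phi}(ii).

\begin{lem}\label{lem:root}
Each chart $c$ has a canonical root $a_c$ on $(W,f,w)$. These satisfy $a_{c'} = q^\star a_c$ for every morphism $c' \to c$, and $a_{c^+} = a_c^+$.
\end{lem}

\begin{proof}
\emph{Step 1: a candidate.} The triangles \eqref{eq:two} give
\[
\mu \colon \det E^\vee \otimes (u^*\det \LL_{\bY} \otimes \det \Omega_u) \cong \det E^\vee \otimes \det \LL_{\bZ} \cong K_U.
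\]
Take a local frame $e^1,\dots,e^r$ of $E^\vee$, with fiber coordinates $\xi_1,\dots,\xi_r$ on $W$. Define $\nu_c \colon w^*L \otimes \det\Omega_w \cong K_W$ by
\[
\nu_c(\ell) = d\xi_r \wedge \dots \wedge d\xi_1 \wedge \mu(e^1 \wedge \dots \wedge e^r \otimes \ell).
\]
This does not depend on the frame. We claim that
\begin{equation}\label{eq:nu}
\nu_{c'} = q^*\nu_c \otimes \mathrm{id}_{\det\Omega_q}, \qquad \nu_{c^+} = \nu_c \wedge d\tau \wedge dt.
\end{equation}
The first equality is associativity of determinants, applied on $Z'$ to $\LL_{\bY} \to \LL_{\bZ} \to \LL_{\bZ'}$ and to $E^\vee \to \Omega_U \to \Omega_{U'}$. For the second, let $e^0$ be the new frame vector of $c^+$, with coordinate $\xi_0 = \tau$. Associativity for $\cO e^0 \to \cO e^0 \oplus E^\vee \to \Omega_{\A^1 \times U}$ shows that prefixing $e^0$ to the argument of $\mu$ prefixes $dt$ to its value. So the formula for $\nu_c$ acquires the factor $d\tau \wedge dt$, which commutes with all forms.

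\emph{Step 2: comparison with the orientation.} Define a unit $\epsilon_c$ on $R^{\red}$ by
\[
\iota \circ (o \otimes \mathrm{id}) = \epsilon_c \cdot (\kappa^r\nu_c)^{\otimes 2}.
\]
We show that its values are rational. The fibers of $R \to Z$ are vector spaces, on which an algebraic unit is constant, so it suffices to consider a point $x = (z,0)$. Since $\kappa^2 = -1/4$, it is enough to show that $o_x$ followed by (K1)--(K3) is $\pm\nu_c^{\otimes 2}|_x$. We ignore signs for the rest of this step.

Put $V^i = \mH^i(\LL_{\bY}|_{u(z)})$ and $O = (V^{-1})^\vee$. The splitting of \eqref{eq:tri} gives
\[
H^1 = V^1, \quad H^0 = V^0 \oplus O, \quad H^{-1} = O^\vee \oplus (V^0)^\vee, \quad H^{-2} = (V^1)^\vee.
\]
Thus $D = L_x$. As $\omega$ is the evaluation pairing, (K1) is inverse to $o_x$.

Next, $\Omega_R|_x = \Omega_Z|_z \oplus O$. The sequence in (K2) is the direct sum of the identity of $O$ and
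\[
0 \to V^0 \to \Omega_Z|_z \to \Omega_u|_z \to V^1 \to 0.
\]
So (K2) is the square of the isomorphism
\[
L_x \otimes \det\Omega_u|_z \cong \det \Omega_Z|_z \otimes \det O = \det \LL_{\bZ}|_z
\]
given by the first triangle of \eqref{eq:two}. This is the first half of $\nu_c$.

Finally, choose coordinates $x_1,\dots,x_n$ at $z$ and the frame of $E$ so that, at $z$, we have $ds_j = dx_j$ for $j \le k$ and $ds_j = 0$ for $j > k$. The quadratic part of $f$ at $x$ is $\sum_{j \le k} x_j\xi_j$. Hence (K3) is the square of the map
\[
\textstyle\bigwedge_{j>k} dx_j \otimes \bigwedge_{j>k} d\xi_j \longmapsto \bigwedge_{j \le n} dx_j \wedge \bigwedge_{j \le r} d\xi_j.
\]
Since $ds^\vee(e^j) = dx_j$ for $j \le k$, this map is also the second half $\det\LL_{\bZ}|_z \cong K_W|_x$ of $\nu_c$. So $\epsilon_c(x)$ is rational.

\emph{Step 3: the root.} A continuous function on $R$ with rational values is locally constant. We can therefore define a root by
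\[
a_c = \sqrt{\epsilon_c} \cdot \kappa^r \nu_c,
\]
where the square root is taken in $\mathbb{R}_{>0} \cup \sqrt{-1}\,\mathbb{R}_{>0}$. By \eqref{eq:nu},
\[
q^\star a_c = q^*\sqrt{\epsilon_c} \cdot \kappa^r\nu_{c'}, \qquad a_c^+ = \sqrt{\epsilon_c} \cdot \kappa^{r+1}\nu_{c^+}.
\]
Both are roots by Theorem \ref{thm:phi}. This forces $\epsilon_{c'} = q^*\epsilon_c$ and $\epsilon_{c^+} = \epsilon_c$, so they are $a_{c'}$ and $a_{c^+}$.
\end{proof}

On a chart $c$ we have $\vdim \bY = \dim U - r - \dim u$. Base change, the root $a_c$ and Proposition \ref{prop:local} thus give an isomorphism
\begin{equation}\label{eq:gamma}
\gamma_c \colon u^*\pi_!\varphi_{\bX} \cong p_!w^*\varphi_{\bX} \xrightarrow{\ \alpha_{a_c}\ } p_!\varphi_f[-\dim u] \xrightarrow{\ \beta_s\ } \Q_Z[\vdim \bY].
\end{equation}

\section{Dimensional reduction for stacks}\label{sec:stacks}

\begin{thm}\label{thm:main}
Let $\bY$ be a quasi-smooth derived Artin stack, and give $\bX = \mathbf{T}^*[-1]\bY$ the symplectic structure and orientation of \S\ref{ssec:cot}. There is a unique isomorphism
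\[
\gamma_{\bY} \colon \pi_!\varphi_{\bX} \cong \Q_{\Y}[\vdim \bY]
\]
such that $u^*\gamma_{\bY} = \gamma_c$ for every chart $c$.
\end{thm}

\begin{proof}
By \eqref{eq:gamma}, the complex $\pi_!\varphi_{\bX}[-\vdim \bY]$ is a local system in degree zero. Morphisms of local systems satisfy smooth descent. So we need only show that, for any two charts, $\gamma_{c_1}$ and $\gamma_{c_2}$ agree on $Z_1 \times_{\Y} Z_2$.

Let $c' \to c$ be a morphism. By Lemma \ref{lem:root} and Theorem \ref{thm:phi}(i), $\alpha_{a_{c'}}$ is the pullback of $\alpha_{a_c}$. Forgetting supports and integrating along the fibers commute with smooth base change, so $\beta_{s'}$ is the pullback of $\beta_s$. Hence $\gamma_{c'} = q^*\gamma_c$.

By Lemma \ref{lem:root} and Theorem \ref{thm:phi}(ii), $\alpha_{a_{c^+}} = \alpha_{a_c} \boxtimes \theta$. Forgetting supports and integrating along the fibers commute with cross products, so $\beta_{(t,s)} = \beta_s \boxtimes \beta_t$. Hence $\gamma_{c^+} = \beta_t(\theta)\,\gamma_c = \gamma_c$, by \eqref{eq:norm}.

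The second identity allows us to stabilize $c_1$ or $c_2$ until their ranks are equal. By Lemma \ref{lem:refine}, $Z_1 \times_{\Y} Z_2$ then has an \'etale cover by charts $c$ mapping to both. By the first identity, $\gamma_{c_1}$ and $\gamma_{c_2}$ both restrict to $\gamma_c$ on each of these.
\end{proof}

\begin{rem}
No choice depending on $\bY$ has been made, so $\gamma_{\bY}$ is preserved by equivalences of derived stacks. The isomorphism of \cite{Kin1} is also locally of the form \eqref{eq:gamma} for some root, and two roots differ by a locally constant sign. The two isomorphisms therefore agree up to a sign on each connected component, that is, up to an automorphism of the orientation.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Borel--Moore homology}

\begin{cor}
Suppose that $v = \vdim \bY$ is constant. Then
\[
\mH^i_c(\X;\varphi_{\bX}) \cong \mH_c^{i+v}(\Y), \qquad \mH^i(\X;\varphi_{\bX}) \cong \mH^{\mathrm{BM}}_{v-i}(\Y).
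\]
\end{cor}

\begin{proof}
The first isomorphism is $\mH^i_c(\gamma_{\bY})$. Since $\varphi_{\bX}$ is self-dual, the Verdier dual of $\gamma_{\bY}$ gives $\pi_*\varphi_{\bX} \cong (\mathbb{D}\Q_{\Y})[-v]$. Taking cohomology gives the second.
\end{proof}

\subsection{Smooth pullbacks}

Let $\bs g \colon \bs Y' \to \bY$ be a smooth morphism from a derived scheme, and put $\bs X' = \mathbf{T}^*[-1]\bs Y'$. As in \eqref{eq:ob}, we have $X' = Y' \times_{\Y} \X$. Write $\tilde g \colon X' \to \X$ for the projection. The following compatibility, a step of the proof in \cite{Kin1}, now comes from the construction.

\begin{cor}\label{cor:smooth}
The d-critical structure of $X'$ is the pullback of that of $\X$, and its canonical orientation is canonically isomorphic to the pullback of $o$. Under the resulting isomorphism $\varphi_{\bs X'} \cong \tilde g^*\varphi_{\bX}[\dim g]$, we have $\gamma_{\bs Y'} = g^*\gamma_{\bY}[\dim g]$.
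\end{cor}

\begin{proof}
A chart $b = (U,E,s,\bs u)$ on $\bs Y'$ gives a chart $c = (U,E,s,\bs g \circ \bs u)$ on $\bY$ with the same $W$ and $f$. The first claim thus follows from Lemma \ref{lem:crit}.

The pullback of $o$ has line bundle $\tilde g^*L \otimes \det\Omega_{\tilde g}$. By definition, its roots on $b$ are the roots of $o$ on $c$, and its perverse sheaf is $\tilde g^*\varphi_{\bX}[\dim g]$. After cancelling $\det\Omega_u$, the map $a_b^{-1} \circ a_c$ is therefore an isomorphism between the two orientations over $R$. It is compatible with morphisms and stabilization of $b$ by Lemma \ref{lem:root}, so it descends to $X'$ by Lemma \ref{lem:refine}. It matches $a_c$ with $a_b$, and hence $\gamma_c[\dim g]$ with $\gamma_b$.
\end{proof}

\end{document}
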